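\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{microtype}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\newcommand{\oG}{\overline G}
\newcommand{\oA}{\overline A}
\newcommand{\oW}{\overline W}
\newcommand{\normF}[1]{\left\lVert #1\right\rVert_F}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{Positive Square Energy of a Graph\\ and Its Complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5em}

\begin{abstract}
The positive square energy $s^+(G)$ of a graph $G$ is obtained by summing
the squares of its positive adjacency eigenvalues. Elphick and Aouchiche
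conjectured that Terpai's Nordhaus--Gaddum inequality for the spectral
radius remains true for $\sqrt{s^+}$, that is,
$\sqrt{s^+(G)}+\sqrt{s^+(\oG)}\le 4n/3-1$ for every graph of order $n$.
We prove this conjecture. For all large $n$ we find the exact maximum and
show that only complete split graphs and their complements attain it.
We also prove the conjecture of the same authors giving a lower bound on
$s^+(G)+s^+(\oG)$ that is attained precisely by conference graphs.
\end{abstract}

\section{Introduction}
Throughout, graphs are finite and simple. Let $G$ be a graph of order $n$
with complement $\oG$, adjacency matrix $A(G)$ and adjacency eigenvalues
$\lambda_1\ge\cdots\ge\lambda_n$. Its positive and negative square energies
are
\[
 s^+(G)=\sum_{\lambda_i>0}\lambda_i^2,
 \qquad
 s^-(G)=\sum_{\lambda_i<0}\lambda_i^2 .
\]
Much of the work on these parameters asks whether a classical bound for
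$\lambda_1^2$ persists for the larger quantity $s^+$. For Hong's inequality
this question led to the conjecture $\min\{s^+,s^-\}\ge n-1$ for connected
graphs, posed by Elphick, Farber, Goldberg, and Wocjan~\cite{EFGW} and
settled by Liu, Tang, and Zhang~\cite{LTZ}. Akbari, Hu, and Liu~\cite{AHL}
then obtained $s^+\ge n$ for the connected graphs of minimum degree at least
two other than cycles. For Wilf's spectral form of Tur\'an's theorem the
question was answered in~\cite{LTZT}. Here we answer it for the
Nordhaus--Gaddum inequality.

Nosal~\cite{Nosal} showed that
$\lambda_1(G)+\lambda_1(\oG)\le\sqrt2\,(n-1)$, and Nikiforov~\cite{Nik}
conjectured that the correct bound is $4n/3+O(1)$.
Csikv\'ari~\cite{Csik} reduced the coefficient to $(1+\sqrt3)/2$, and
Terpai~\cite{Terpai} proved the bound $4n/3-1$. The extremal graphs,
predicted in~\cite{Stev}, were determined by Liu~\cite{Liu} for large $n$
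and by Cheng and Weng~\cite{CW} in general.

Elphick and Aouchiche~\cite{EA} conjectured that Terpai's bound holds with
$\sqrt{s^+}$ in place of $\lambda_1$, and they proved the bound $\sqrt2\,n$.
The inequality $s^+(G)+s^+(\oG)\le(n-1)^2$ of~\cite[Section~4]{LTZ} gives
$\sqrt2\,(n-1)$. To our knowledge, no coefficient smaller than $\sqrt2$ was
known. Our main theorem proves the conjecture.

\begin{theorem}\label{thm:main}
Every graph $G$ of order $n$ satisfies
\[
 \sqrt{s^+(G)}+\sqrt{s^+(\oG)}\le\frac{4n}3-1 .
\]
\end{theorem}

The \emph{complete split graph} $CS_{n,j}$ is the join of a clique of order
$j$ and an independent set of order $n-j$. Put
\begin{equation}\label{eq:Sigma}
 \Sigma_n(j)=n-j-1+\frac{j-1+\sqrt{(j-1)^2+4j(n-j)}}2 .
\end{equation}
For large orders we can give the exact answer.

\begin{theorem}\label{thm:exact}
There is an $n_0$ such that every graph $G$ of order $n\ge n_0$ satisfies
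\[
 \sqrt{s^+(G)}+\sqrt{s^+(\oG)}\le\Sigma_n(\lfloor n/3\rfloor)
 =\frac{4n}3-\frac53+O\!\left(\frac1n\right).
\]
Equality holds if and only if $G$ or $\oG$ is $CS_{n,j}$ with
$n-2\le3j\le n+1$.
\end{theorem}

We do not compute $n_0$, and we do not decide whether
Theorem~\ref{thm:exact} holds for small orders.

In the opposite direction, Elphick and Aouchiche~\cite[Section~2.2]{EA}
proved $s^+(G)+s^+(\oG)>(n-1)^2/2$ and conjectured that conference graphs
give the correct lower bound. A \emph{conference graph} is a strongly regular
graph with parameters $(4t+1,2t,t-1,t)$. The analogous result for the ordinary
energy is due to Nikiforov and Yuan~\cite{NY}. We prove this conjecture as
well.

\begin{theorem}\label{thm:lower}
Every graph $G$ of order $n\ge2$ satisfies
\[
 s^+(G)+s^+(\oG)\ge\frac{(n-1)(3n-1-2\sqrt n)}4,
\]
with equality if and only if $G$ is a conference graph.
\end{theorem}

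The difficulty in Theorem~\ref{thm:main} is that the smaller positive
eigenvalues matter at the leading order. For example, let $G$ have vertex set
$\{1,\ldots,n\}$, with distinct $i,j$ adjacent when $i+j>n$. The sum of the two
spectral radii is about $1.273n$, but the sum in Theorem~\ref{thm:main} is
about $1.320n$.

Our proof encodes the spectra of $G$ and $\oG$ in a single subset $\Gamma$ of
the real line, formed by the gaps between two interlacing sequences. The
smaller positive eigenvalues are controlled by $\int_\Gamma|t|\,dt$. Two inner
products of nonnegative vectors built from the Perron vectors control the
measure of $\Gamma$ and $\int_\Gamma t^2\,dt$. A comparison of moments then
links the three quantities. The first of these inner products already yields
Terpai's theorem; we claim no priority for a short proof of that special case.

\section{Spectral preliminaries}\label{sec:prelim}
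For a real symmetric matrix $M$ we write $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$
for its eigenvalues and $M=M_+-M_-$ for its decomposition into positive
semidefinite parts with $M_+M_-=0$. Set $s^\pm(M)=\normF{M_\pm}^2$. The
all-ones vector and matrix are $\one$ and $J$. Inequalities between vectors
are entrywise. We use the Perron--Frobenius theorem and Weyl's inequalities
in their standard forms~\cite{HJ}.

The first lemma follows from the variational description of square energy
used in~\cite{Zhang,LTZ}.

\begin{lemma}\label{lem:loops}
Let $A$ be the adjacency matrix of a graph, and put $x=\sqrt{s^+(A)}$. Then
\begin{equation}\label{eq:half-loops}
 \sqrt{s^+(A+I/2)}\ge x+\frac12 .
\end{equation}
If $A\ne0$, $p$ is a unit eigenvector for $\lambda_1(A)$, and
$\Lambda\succeq0$, then
\begin{equation}\label{eq:loops}
 \sqrt{s^+(A+\Lambda)}\ge x+\frac{\lambda_1(A)}{x}\,p^\T\Lambda p .
\end{equation}
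\end{lemma}
\begin{proof}
For $A=0$ the first assertion is clear. Otherwise put $X=A_+/x$, so that
$X\succeq0$ and $\normF X=1$. For symmetric $M$ we have
$\tr(MX)\le\tr(M_+X)\le\sqrt{s^+(M)}$. Hence
$\sqrt{s^+(A+\Lambda)}\ge x+\tr(\Lambda X)$. Now use $\tr X\ge1$ and
$X\succeq\lambda_1(A)pp^\T/x$.
\end{proof}

The next lemma is a finite-dimensional variant of Krein's trace
formula~\cite{Krein} for a perturbation of rank one.

\begin{lemma}\label{lem:trace}
Let $W$ and $\oW$ be real symmetric matrices of order $n\ge2$ with
$W+\oW=J/n$. Put $\mu_i=\lambda_i(-\oW)$ and
\begin{equation}\label{eq:Gamma}
 \Gamma=\bigcup_{i=1}^{n-1}\,[\lambda_{i+1}(W),\mu_i].
\end{equation}
For every odd, continuously differentiable function $h$,
\begin{equation}\label{eq:trace}
 \int_\Gamma h'(t)\,dt
 =h(\lambda_1(W))+h(\lambda_1(\oW))-\tr h(W)-\tr h(\oW).
\end{equation}
\end{lemma}
\begin{proof}
Since $W-(-\oW)$ is positive semidefinite of rank one,
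\[
 \lambda_1(W)\ge\mu_1\ge\lambda_2(W)\ge\mu_2\ge\cdots\ge\lambda_n(W)\ge\mu_n .
\]
Thus the intervals in \eqref{eq:Gamma} have disjoint interiors, and the
integral equals $\sum_{i<n}h(\mu_i)-\sum_{i>1}h(\lambda_i(W))$. As $h$ is odd
and $\mu_n=-\lambda_1(\oW)$, this is \eqref{eq:trace}.
\end{proof}

The remaining two lemmas are needed only for Theorem~\ref{thm:exact}. The
first is a standard perturbation estimate.

\begin{lemma}\label{lem:perturb}
Let $A_0$ be real symmetric with
$\lambda_0=\lambda_1(A_0)>0\ge\lambda_2(A_0)$, and let $Z$ be real symmetric
with $\normF Z\le\lambda_0/4$. Put $A=A_0+Z$ and $\lambda=\lambda_1(A)$. Let
$p_0$ and $p$ be unit eigenvectors of $A_0$ and $A$ for $\lambda_0$ and
$\lambda$, with $c=p^\T p_0\ge0$. Then
\[
 1-c^2\le\frac{4\|Zp_0\|^2}{\lambda_0^2},\qquad
 0\le\lambda-\lambda_0-p_0^\T Zp_0\le\frac{2\|Zp_0\|^2}{\lambda_0},\qquad
 s^+(A)-\lambda^2\le s^+(Z).
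\]
\end{lemma}
\begin{proof}
Write $p=cp_0+w$ with $w\perp p_0$. We have $\lambda\ge3\lambda_0/4$ and
$w^\T Aw\le\lambda_0\|w\|^2/4$. From
$\lambda\|w\|^2=w^\T Ap=c\,w^\T Zp_0+w^\T Aw$ we get
$\|w\|\le2c\|Zp_0\|/\lambda_0$. This proves the first inequality and shows
that $c>0$. Next,
\[
 c\lambda=p_0^\T Ap=c(\lambda_0+p_0^\T Zp_0)+p_0^\T Zw
\]
gives the upper bound on $\lambda$, and the Rayleigh quotient of $p_0$ gives
the lower bound. Finally, Weyl's inequality yields
$\lambda_{i+1}(A)\le\lambda_2(A_0)+\lambda_i(Z)\le\lambda_i(Z)$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $n\ge3$ and $1\le j\le n-2$. The graph $G=CS_{n,j}$ and its complement each
have exactly one positive eigenvalue, and
$\sqrt{s^+(G)}+\sqrt{s^+(\oG)}=\Sigma_n(j)$. The function $\Sigma_n(j)$ is
largest exactly when $n-2\le3j\le n+1$, and
\begin{equation}\label{eq:split-value}
 0\le\Sigma_n(\lfloor n/3\rfloor)-\left(\frac{4n}3-\frac53\right)
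 =O\!\left(\frac1n\right).
\end{equation}
\end{lemma}
\begin{proof}
The complement is $K_{n-j}$ together with isolated vertices. The eigenvalues
of $G$ other than $0$ and $-1$ are eigenvalues of
\begin{equation}\label{eq:quotient}
 \begin{pmatrix}j-1&\sqrt{j(n-j)}\\ \sqrt{j(n-j)}&0\end{pmatrix},
\end{equation}
which represents $A(G)$ on the normalized indicator vectors of the two parts.
This gives the first assertion.

Put $Q(j)=(j-1)^2+4j(n-j)$. The difference $\Sigma_n(j+1)-\Sigma_n(j)$ has the
sign of $2n-3j-3-\sqrt{Q(j)}$. Since
\[
 (2n-3j-3)^2-Q(j)=4(n-j-1)(n-3j-2),
\]
and since $2n-3j-3<0$ implies $n-3j-2<0$, this is the sign of $n-3j-2$. For
$n\equiv0,1,2\pmod3$, the value $Q(\lfloor n/3\rfloor)$ is respectively
$(n-\frac13)^2+\frac89$, $(n-\frac23)^2+\frac89$ and $(n-1)^2$. Substitution
in \eqref{eq:Sigma} gives \eqref{eq:split-value}.
\end{proof}

\section{Main Results}\label{sec:pairs}
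A \emph{complementary pair} consists of two nonzero, symmetric, entrywise
nonnegative matrices $W,\oW$ of order $n\ge2$ with $W+\oW=J/n$. For such a
pair, put
\[
 \alpha=\lambda_1(W),\qquad \beta=\lambda_1(\oW),\qquad
 \sigma=\alpha+\beta,\qquad \theta=\alpha-\beta,\qquad \gamma=\sigma-1 .
\]
Here $\alpha,\beta>0$, and $\sigma\ge\lambda_1(J/n)=1$. Define the
\emph{deficit}
\begin{equation}\label{eq:D}
 D=\alpha\beta-\sigma\gamma
  =\frac34\,\sigma\left(\frac43-\sigma\right)-\frac{\theta^2}4
\end{equation}
and the \emph{residual energy}
\[
 R=s^+(W)+s^+(\oW)-\alpha^2-\beta^2 .
\]
The aim is to show that $R\le4D/3$.

In this section $\ip uv=u^\T v/n$, so that
$(W+\oW)u=\ip u\one\one$. Choose nonnegative vectors $f,g$ with
\[
 Wf=\alpha f,\qquad \oW g=\beta g,\qquad
 \ip f\one=\alpha,\qquad \ip g\one=\beta .
\]
With this normalization,
\begin{equation}\label{eq:cross}
 \oW f=\alpha(\one-f),\qquad Wg=\beta(\one-g).
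\end{equation}

\begin{lemma}\label{lem:first}
We have $0\le f\le\one$, $0\le g\le\one$, and
\begin{equation}\label{eq:first}
 \ip fg=\frac{\alpha\beta}\sigma,\qquad
 \ip{\one-f}{\one-g}=\frac D\sigma .
\end{equation}
Consequently, $1\le\sigma\le4/3$ and $0\le D\le1/4$.
\end{lemma}
\begin{proof}
The left sides in \eqref{eq:cross} are nonnegative, so $f\le\one$ and
$g\le\one$. Moreover,
\[
 \sigma\ip fg=\ip{Wf}g+\ip f{\oW g}=\ip f\one\ip g\one=\alpha\beta .
\]
Hence $\ip{\one-f}{\one-g}=1-\sigma+\alpha\beta/\sigma=D/\sigma$, and so
$D\ge0$. The remaining bounds follow from \eqref{eq:D} and $\sigma\ge1$.
\end{proof}

We now apply $W$ and $\oW$ to the nonnegative vectors $\one-f$ and $\one-g$.
The resulting error term is quadratic in $D$, which is essential later.

\begin{lemma}\label{lem:second}
Every complementary pair satisfies
\begin{equation}\label{eq:second}
 \alpha^3+\beta^3-\tr W^3-\tr\oW^{\,3}\ge\gamma^3-\frac{3D^2}\sigma .
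\end{equation}
\end{lemma}
\begin{proof}
Put $d=W\one$ and $\bar d=\oW\one$. Expanding $\tr(W+\oW)^3=1$ gives
\[
 \tr W^3+\tr\oW^{\,3}=1-3\tr\bigl(W\oW(W+\oW)\bigr)=1-3\ip d{\bar d}.
\]
The vectors $W(\one-f)=d-\alpha f$ and $\oW(\one-g)=\bar d-\beta g$ are
nonnegative, so their inner product is nonnegative. By \eqref{eq:cross},
$\ip f{\bar d}=\alpha(1-\alpha)$ and $\ip gd=\beta(1-\beta)$. Together with
\eqref{eq:first}, this gives
\[
 \ip d{\bar d}\ge\alpha^2(1-\alpha)+\beta^2(1-\beta)
   -\frac{\alpha^2\beta^2}\sigma .
\]
Write $q=\alpha\beta$. The left side of \eqref{eq:second} is therefore at
least
\begin{align*}
 3(\alpha^2+\beta^2)-2(\alpha^3+\beta^3)-1-\frac{3q^2}\sigma
 &=-\gamma^2(2\sigma+1)+6q\gamma-\frac{3q^2}\sigma\\
 &=\gamma^3-\frac{3(q-\sigma\gamma)^2}\sigma .\qedhere
\end{align*}
\end{proof}

Let $\Gamma$ be the set in \eqref{eq:Gamma}, and put
\begin{equation}\label{eq:eps}
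 \varepsilon=\frac{\gamma^2}2-\int_\Gamma|t|\,dt .
\end{equation}

\begin{lemma}\label{lem:moments}
The set $\Gamma$ has measure $\gamma$, and
\begin{equation}\label{eq:moments}
 \int_\Gamma t^2\,dt\ge\frac{\gamma^3}3-\frac{D^2}\sigma,\qquad
 R\le D+\varepsilon,\qquad
 \varepsilon\le\frac{\gamma^2}4 .
\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:trace} with $h(t)=t$ gives the measure of $\Gamma$. With
$h(t)=t^3$, it turns \eqref{eq:second} into the first inequality.

The entries of $W$ and $\oW$ are nonnegative and add up to $1/n$ in each
position. Hence $\normF W^2+\normF{\oW}^2\le1$. Taking $h(t)=t|t|$, we obtain
\begin{align*}
 2\int_\Gamma|t|\,dt
 &=\alpha^2+\beta^2-s^+(W)-s^+(\oW)+s^-(W)+s^-(\oW)\\
 &\le1-\alpha^2-\beta^2-2R .
\end{align*}
Since $1-\alpha^2-\beta^2=2D+\gamma^2$, this is the second inequality. The
third holds because, among sets of measure $\gamma$, the integral of $|t|$ is
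smallest on $[-\gamma/2,\gamma/2]$.
\end{proof}

The next lemma is the main step. Outside $[-\sqrt R,\sqrt R]$, the set
$\Gamma$ consists of at most one interval on each side, and that interval is
attached to $[-\sqrt R,\sqrt R]$. We exploit this by the classical method of
comparing moments of functions whose difference has few sign changes.

\begin{lemma}\label{lem:residual}
Every complementary pair satisfies
\begin{equation}\label{eq:residual}
 R\le\frac43D-\frac1{32}D^{3/2}.
\end{equation}
\end{lemma}
\begin{proof}
Define $b\ge0$ by $b^2=D+\max\{\varepsilon,D/3\}$. By
Lemmas~\ref{lem:first} and~\ref{lem:moments},
\begin{equation}\label{eq:b}
 R\le b^2,\qquad D\le\frac34b^2,\qquad b\le1 .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
 \frac{b^2}4-\varepsilon\ge\frac{b^3}{32}.
\end{equation}
If $b=0$, then $\varepsilon\le0$ and the claim holds. If $b\ge4\gamma/3$, then
$\varepsilon\le\gamma^2/4\le9b^2/64$, and the claim follows from $b\le1$.

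Suppose that $0<b<4\gamma/3$. For $u>0$, put
\[
 \kappa(u)=1_\Gamma(u)+1_\Gamma(-u),\qquad
 \ell=\max\{b,\mu_1,-\lambda_n(W)\},
\]
where $\mu_i$ is as in Lemma~\ref{lem:trace}. Then $b\le\ell\le1$. Since
$R\le b^2$, we have $\lambda_2(W)\le b$ and
$\mu_{n-1}=-\lambda_2(\oW)\ge-b$. Thus the first interval in
\eqref{eq:Gamma} contains every $t$ with $b<t<\mu_1$, and the last contains
every $t$ with $\lambda_n(W)<t<-b$. It follows that
\[
 0\le\kappa\le2\ \text{ on }(0,\infty),\qquad
 \kappa\ge1\ \text{ on }(b,\ell),\qquad
 \kappa=0\ \text{ on }(\ell,\infty).
\]
Compare $\kappa$ with
\[
 \kappa^*=2\cdot1_{(0,b/2)}+1_{(0,\gamma)}-1_{(0,b)} .
\]
As $b/2<\gamma$, this function equals $2$ on $(0,b/2)$. It is at most $0$ on
$(b/2,b)$, and it lies in $[0,1]$ on $(b,\infty)$. Hence $\kappa-\kappa^*$ is
nonpositive on $(0,b/2)$, nonnegative on $(b/2,\ell)$, and nonpositive on
$(\ell,\infty)$, apart from finitely many points. Therefore
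\begin{equation}\label{eq:sign}
 \int_0^\infty(\kappa-\kappa^*)(u)\,\Bigl(u-\frac b2\Bigr)(\ell-u)\,du\ge0 .
\end{equation}
The integrals of $1$, $u$ and $u^2$ against $\kappa^*$ are
\[
 \gamma,\qquad \frac{\gamma^2}2-\frac{b^2}4,\qquad
 \frac{\gamma^3}3-\frac{b^3}4 .
\]
By \eqref{eq:eps} and Lemma~\ref{lem:moments}, the same integrals against
$\kappa-\kappa^*$ are $0$, $b^2/4-\varepsilon$, and at least
$b^3/4-D^2/\sigma$. Expanding \eqref{eq:sign} now gives
\[
 \Bigl(\ell+\frac b2\Bigr)\Bigl(\frac{b^2}4-\varepsilon\Bigr)
 \ge\frac{b^3}4-\frac{D^2}\sigma .
\]
The bound $\sigma\le4/3$ means that $\gamma\le\sigma/4$, so $b<\sigma/3$. By
\eqref{eq:b},
\[
 \frac{D^2}\sigma\le\frac{9b^4}{16\sigma}\le\frac{3b^3}{16}.
\]
Since $0<\ell+b/2\le2$, this proves \eqref{eq:claim}.

If $\varepsilon>D/3$, then $b^2=D+\varepsilon<4\varepsilon$, contrary to
\eqref{eq:claim}. Thus $b^2=4D/3$, and
\[
 R\le D+\varepsilon\le D+\frac{b^2}4-\frac{b^3}{32}
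 \le\frac43D-\frac1{32}D^{3/2}.\qedhere
\]
\end{proof}

We can now prove the matrix form of the conjecture, with two error terms
that will be used to identify the extremal graphs.

\begin{theorem}\label{thm:matrix}
Every complementary pair satisfies
\begin{equation}\label{eq:matrix}
 \sqrt{s^+(W)}+\sqrt{s^+(\oW)}\le\frac43-\frac{\theta^2}{16}-\frac{D^{3/2}}{48}.
\end{equation}
\end{theorem}
\begin{proof}
Write $\sqrt{s^+(W)}=\alpha+\xi$ and $\sqrt{s^+(\oW)}=\beta+\xi'$, where
$\xi,\xi'\ge0$. Put $\eta=\xi+\xi'$ and $\tau=\xi'-\xi$, so that
$|\tau|\le\eta$. Then
\[
 R=\sigma\eta-\theta\tau+\frac{\eta^2+\tau^2}2
 \ge\sigma\eta-\theta\tau+\tau^2\ge\sigma\eta-\frac{\theta^2}4 .
\]
On the other hand, Lemma~\ref{lem:residual} and \eqref{eq:D} give
\[
 R\le\sigma\left(\frac43-\sigma\right)-\frac{\theta^2}3-\frac{D^{3/2}}{32}.
\]
Hence
\[
 \sigma\left(\frac43-\sigma-\eta\right)\ge\frac{\theta^2}{12}+\frac{D^{3/2}}{32}.
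\]
The left side of \eqref{eq:matrix} is $\sigma+\eta$, and $\sigma\le4/3$.
\end{proof}

For a graph $G$ of order $n\ge2$ and a diagonal matrix $\Lambda$ with entries
in $[0,1]$, put
\begin{equation}\label{eq:graph-pair}
 W=\frac{A(G)+\Lambda}n,\qquad \oW=\frac{A(\oG)+I-\Lambda}n .
\end{equation}
These matrices form a complementary pair when both are nonzero. We finish the
section by showing that a small deficit forces $G$ or $\oG$ to be close to a
complete split graph. All constants implied by $O(\cdot)$ are absolute. Note
that \eqref{eq:D} gives $4/3-\sigma=O(D+\theta^2)$, and hence
\begin{equation}\label{eq:two-thirds}
 |\alpha-2/3|+|\beta-2/3|=O(D+|\theta|).
\end{equation}

\begin{lemma}\label{lem:structure}
Suppose that the pair \eqref{eq:graph-pair} has $\alpha,\beta\ge1/2$. Then $G$
or $\oG$ can be turned into a graph $CS_{n,j}$ with
$|j/n-1/3|=O(D+|\theta|)$ by changing the adjacency of $O(Dn^2)$ pairs of
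vertices.
\end{lemma}
\begin{proof}
Products of vectors are taken entrywise. Put $u=\ip f{\one-f}$ and
$v=\ip g{\one-g}$. By \eqref{eq:cross} and Lemma~\ref{lem:first},
\begin{align*}
 uv&=\ip{g(\one-g)}{(W+\oW)\bigl(f(\one-f)\bigr)}
   \le\ip g{W(\one-f)}+\ip{\one-g}{\oW f}=D,\\
 \Bigl(\frac{\alpha\beta}\sigma\Bigr)^2
   &=\ip{fg}{(W+\oW)(fg)}\le\ip g{Wg}+\ip f{\oW f}=\beta v+\alpha u .
\end{align*}
As $\alpha\beta/\sigma\ge1/4$, the second line gives $\max\{u,v\}\ge3/64$, and
then the first gives $\min\{u,v\}=O(D)$. Interchanging $G$ and $\oG$ if
necessary, assume that $v=O(D)$.

Let $L$ be the set of vertices where $g\ge1/2$, let $K$ be its complement, and
put $j=|K|$. Since $|\one_L-g|\le2g(\one-g)$, we have
$\bigl||L|/n-\beta\bigr|\le2v$. The estimate for $j$ follows from
\eqref{eq:two-thirds}. The number of edges of $G$ inside $L$, divided by
$n^2$, is at most
\[
 \ip{\one_L}{W\one_L}\le4\ip g{Wg}=4\beta v=O(D).
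\]
Finally, $\one_K\le2(\one-g)$ and $\one\le f+g+(\one-f)(\one-g)$. Thus the
number of nonedges of $G$ meeting $K$, divided by $n^2$, is at most
\begin{align*}
 \ip{\one_K}{\oW\one}
 &\le2\ip{\one-g}{\oW f}+2\ip{\one-g}{\oW g}+2\ip{\one-f}{\one-g}\\
 &=\frac{2\alpha D}\sigma+2\beta v+\frac{2D}\sigma=O(D).\qedhere
\end{align*}
\end{proof}

\section{Proofs of the main theorems}\label{sec:main-proof}
Write $A=A(G)$, $\oA=A(\oG)$, $x=\sqrt{s^+(G)}$ and $y=\sqrt{s^+(\oG)}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=1$ is trivial. For $n\ge2$, take $\Lambda=I/2$ in
\eqref{eq:graph-pair}. By \eqref{eq:half-loops} and Theorem~\ref{thm:matrix},
\[
 x+y+1\le\sqrt{s^+(A+I/2)}+\sqrt{s^+(\oA+I/2)}\le\frac{4n}3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $n$ be large and let $G$ maximize $x+y$ among graphs of order $n$. By
Lemma~\ref{lem:split}, it suffices to show that $G$ or $\oG$ is $CS_{n,j}$ for
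some $j$ with $n/4\le j\le n/2$. The same lemma gives
\begin{equation}\label{eq:near}
 x+y\ge\frac{4n}3-\frac53 .
\end{equation}
Let $k$ be the least number of adjacency changes that turn $G$ or $\oG$ into
such a graph. We may assume that $k$ changes turn $G$ into $CS_{n,j}$, with
clique $K$ and independent set $L$. We prove in turn that $k=o(n^2)$, that
$k=O(n^{2/3})$, and that $k=0$.

First take $\Lambda=I/2$ in \eqref{eq:graph-pair}. By \eqref{eq:near},
\eqref{eq:half-loops} and Theorem~\ref{thm:matrix}, this pair has
$\theta^2+D^{3/2}=O(1/n)$. Hence \eqref{eq:two-thirds} and
Lemma~\ref{lem:structure} give $k=o(n^2)$.

Let $A_0$ and $\oA_0$ be the adjacency matrices of $CS_{n,j}$ and its
complement. Then
\[
 A=A_0+Z,\qquad \oA=\oA_0-Z,
\]
where $Z$ has $2k$ nonzero entries, each equal to $\pm1$. Denote the largest
eigenvalues of $A,\oA,A_0,\oA_0$ by $\lambda,\bar\lambda,\lambda_0,\bar\lambda_0$,
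and choose nonnegative unit eigenvectors $p,\bar p,p_0,\bar p_0$ for them. Put
$e_K=\one_K/\sqrt{|K|}$ and $e_L=\one_L/\sqrt{|L|}$. Then $\bar p_0=e_L$, and
$p_0$ lies in the span of $e_K$ and $e_L$.

Both $\lambda_0$ and $\bar\lambda_0$ are at least $2n/5$, so
Lemma~\ref{lem:perturb} applies to $A$ and to $\oA$. Every row of $Z$ has at
most $\min\{n,k\}$ nonzero entries, and the entries of $p_0$ and $\bar p_0$ are
$O(n^{-1/2})$. Therefore
\begin{equation}\label{eq:Zp}
 \|Zp_0\|^2+\|Z\bar p_0\|^2=O\bigl(k\min\{1,k/n\}\bigr).
\end{equation}
It follows from Lemma~\ref{lem:perturb} that
\begin{equation}\label{eq:close}
 \lambda=\lambda_0+O(k/n),\qquad \bar\lambda=n-j-1+O(k/n),
\end{equation}
and that each of $p^\T p_0$, $\bar p^\T e_L$, $\lambda/x$ and $\bar\lambda/y$
equals $1-O(k/n^2)$.

Put
\[
 \rho=\left|\frac jn-\frac13\right|+\frac k{n^2}+\frac1n .
\]
The matrix \eqref{eq:quotient}, divided by $n/3$, differs by $O(\rho)$ from
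$\left(\begin{smallmatrix}1&\sqrt2\\ \sqrt2&0\end{smallmatrix}\right)$, whose
eigenvalues are $2$ and $-1$. Hence
\begin{equation}\label{eq:p0}
 \frac{\lambda_0}n=\frac23+O(\rho),\qquad
 e_K^\T p_0=\sqrt{2/3}+O(\rho),\qquad e_L^\T p_0=\sqrt{1/3}+O(\rho).
\end{equation}
Let $h$ be a unit vector in the span of $e_K,e_L$ orthogonal to $p_0$. It is an
eigenvector of $A_0$ with an eigenvalue $\lambda'<0$. Its entries are
$O(n^{-1/2})$, and so are those of $p=Ap/\lambda$. Thus
\[
 (\lambda-\lambda')\,h^\T p=h^\T Zp=O(k/n),
\]
and $h^\T p=O(k/n^2)$. Expanding $e_K$ in the basis $p_0,h$, we obtain
$e_K^\T p=\sqrt{2/3}+O(\rho)$.

Now let $\Lambda$ be the diagonal matrix with ones on $K$ and zeros on $L$.
From here on, $\alpha,\beta,\theta,D$ refer to the pair \eqref{eq:graph-pair}
for this $\Lambda$. We have
\[
 p^\T\Lambda p\ge(e_K^\T p)^2=\frac23-O(\rho),\qquad
 \bar p^\T(I-\Lambda)\bar p\ge(e_L^\T\bar p)^2=1-O(\rho).
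\]
By \eqref{eq:loops} and \eqref{eq:near},
\[
 \sqrt{s^+(A+\Lambda)}+\sqrt{s^+(\oA+I-\Lambda)}
 \ge x+y+\frac53-O(\rho)\ge\frac{4n}3-O(\rho).
\]
Theorem~\ref{thm:matrix} therefore gives
\begin{equation}\label{eq:bootstrap}
 \theta^2+D^{3/2}=O(\rho/n).
\end{equation}
In particular, $\theta$ and $D$ are $o(1)$, so Lemma~\ref{lem:structure} and the
minimality of $k$ give $k=O(Dn^2)$. Also
$\bar\lambda\le n\beta\le\bar\lambda+1$. Combining this with \eqref{eq:close}
and \eqref{eq:two-thirds}, we find $\rho=O(|\theta|+D+1/n)$. Thus
\eqref{eq:bootstrap} becomes
\[
 \theta^2+D^{3/2}=O\!\left(\frac{|\theta|}n+\frac Dn+\frac1{n^2}\right).
\]
By Young's inequality, the first two terms on the right can be absorbed into
the left at a cost of $O(n^{-2})$. Hence $\theta=O(1/n)$ and $D=O(n^{-4/3})$.
Consequently, $k=O(n^{2/3})$ and $\rho=o(1)$.

Suppose finally that $k\ge1$. By \eqref{eq:p0}, the quantity
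$n\bigl(p_0(u)p_0(v)-\bar p_0(u)\bar p_0(v)\bigr)$ equals
\[
 2+o(1),\qquad 1+o(1),\qquad -1+o(1)
\]
when two, one or none of $u,v$ lie in $K$, respectively. A nonzero entry
$Z_{uv}$ is $-1$ in the first two cases and $+1$ in the third. By
Lemma~\ref{lem:perturb} and \eqref{eq:Zp},
\[
 \lambda+\bar\lambda
 \le\lambda_0+\bar\lambda_0+p_0^\T Zp_0-\bar p_0^\T Z\bar p_0+O(k^2/n^2)
 \le\Sigma_n(j)-(2-o(1))\frac kn .
\]
Both $\lambda$ and $\bar\lambda$ equal $(2/3+o(1))n$, so the last inequality of
Lemma~\ref{lem:perturb} gives
\[
 (x-\lambda)+(y-\bar\lambda)
 \le\frac{s^+(Z)}{2\lambda}+\frac{s^-(Z)}{2\bar\lambda}
 \le\left(\frac32+o(1)\right)\frac kn .
\]
Adding these estimates yields $x+y<\Sigma_n(j)$, contrary to the choice of
$G$. Hence $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $N=A_-$, $M=\oA_-$, $S=A-\oA$, and
\[
 z=s^-(G)+s^-(\oG)>0,\qquad c=\tr(NM)\ge0 .
\]
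Since $s^+(G)+s^+(\oG)=n(n-1)-z$, the required inequality is
\begin{equation}\label{eq:z}
 z\le\frac{(n-1)(1+\sqrt n)^2}4 .
\end{equation}
We have $z=-\tr(AN)-\tr(\oA M)$, $2A=J-I+S$ and $2\oA=J-I-S$. Using
$N+M\succeq0$ and Cauchy--Schwarz, we obtain
\begin{align*}
 2z&=\tr\bigl((I-J)(N+M)\bigr)+\tr\bigl(S(M-N)\bigr)\\
 &\le\tr\bigl((I-J/n)(N+M)\bigr)+\tr\bigl(S(M-N)\bigr)\\
 &\le\sqrt{n-1}\,\sqrt{z+2c}+\sqrt{n(n-1)}\,\sqrt{z-2c}\\
 &\le\sqrt{n-1}\,(1+\sqrt n)\sqrt z .
\end{align*}
The last step uses $\sqrt{z+2c}+\sqrt{z-2c}\le2\sqrt z$ and
$\sqrt{z-2c}\le\sqrt z$, and it is strict unless $c=0$. This proves
\eqref{eq:z}.

Suppose that equality holds. Then $c=0$, so $NM=0$ and $(M-N)^2=(N+M)^2$.
Moreover, $N+M$ is a positive multiple of $I-J/n$, and $M-N$ is a positive
multiple of $S$. Thus $S^2$ is a multiple of $I-J/n$, and comparing diagonals
gives $S^2=nI-J$. Hence $S\one=0$, so $G$ is regular of degree $(n-1)/2$.
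Squaring $2A+I=J+S$ gives
\[
 A^2+A=\frac{n-1}4(I+J),
\]
and $G$ is a conference graph. Conversely, a conference graph and its
complement each have the single negative eigenvalue $-(1+\sqrt n)/2$, with
multiplicity $(n-1)/2$. This gives equality in \eqref{eq:z}.
\end{proof}

For $p>0$, the positive $p$-energy is
$\mathcal E_p^+(G)=\sum_{\lambda_i>0}\lambda_i^p$. Theorem~\ref{thm:main}
determines exactly which exponents admit Terpai's bound.

\begin{corollary}\label{cor:p}
Let $p>0$. The inequality
\[
 \mathcal E_p^+(G)^{1/p}+\mathcal E_p^+(\oG)^{1/p}\le\frac{4n}3-1
\]
holds for every $n$ and every graph $G$ of order $n$ if and only if $p\ge2$.
For $p\ge2$ and $n\ge n_0$, the maximum of the left side and the extremal
graphs are those of Theorem~\ref{thm:exact}.
\end{corollary}
\begin{proof}
For $p\ge2$ we have $\mathcal E_p^+(G)^{1/p}\le\sqrt{s^+(G)}$, with equality
when $G$ has only one positive eigenvalue. Apply Theorems~\ref{thm:main}
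and~\ref{thm:exact} and Lemma~\ref{lem:split}. For $p<2$, a Paley graph of
order $n$ has the eigenvalue $(\sqrt n-1)/2$ with multiplicity $(n-1)/2$, so
the left side grows at least as fast as $n^{1/2+1/p}$.
\end{proof}

The arithmetic--geometric mean inequality gives the product form of
Theorem~\ref{thm:main}. The graphs $CS_{n,\lfloor n/3\rfloor}$ show that it is
asymptotically sharp.

\begin{corollary}
Every graph $G$ of order $n$ satisfies
$s^+(G)\,s^+(\oG)\le(2n/3-1/2)^4$.
\end{corollary}

\end{document}
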